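\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\SLTwoC}{\mathrm{SL}(2,{\mathbb C})}
\newcommand{\GLTwoZ}{\mathrm{GL}(2,{\mathbb Z})}
\newcommand{\X}{{\mathcal X}}
\newcommand{\XBQ}{{\mathcal X}_{BQ}}
\newcommand{\Cur}{{\mathscr C}}
\newcommand{\PL}{{\mathscr{PL}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[The Bowditch space and McShane's identity]
{A short proof of the Tan--Wong--Zhang theorem on characters of the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang's theorem says that the irreducible $\SLTwoC$
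characters of the one-holed torus satisfying the Bowditch
Q-conditions form the largest open domain of discontinuity for the
mapping class group, and that a generalized McShane identity holds
on this domain. We give a short, self-contained proof. Compactness
of the circle of slopes takes the place of attracting subtrees and
Fibonacci growth, the identity comes from a telescoping product,
and maximality follows from Harnack's inequality and the invariance
of volume.
\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{s:intro}

The mapping class group $\Gamma$ of the one-holed torus $T$ acts on
the variety $\X$ of $\SLTwoC$ characters of $\pi=\pi_1(T)$. This
note gives a new proof of the main theorem announced by Tan, Wong
and Zhang in \cite[Theorem 3.2]{twz-ann}, whose original treatment
is in \cite{twz}. The theorem concerns the set $\XBQ\subset\X$
defined by the Bowditch Q-conditions, and makes three assertions.

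The first is that $\XBQ$ is open and that $\Gamma$ acts on it
properly discontinuously. The type-preserving case is due to
Bowditch \cite{bow98}. His method, followed in \cite{twz}, orients
the tree dual to the Farey triangulation, proves that the sublevel
sets of the trace are connected, constructs a finite attracting
subtree, controls that subtree under perturbation, and establishes
Fibonacci growth. We work instead near one point of the circle of
slopes at a time. Compactness of the circle then shows that
$\sum|{\rm tr}\,\rho(X)|^{-2}$, taken over the simple curves $X$,
converges locally uniformly. Openness and proper discontinuity are
immediate consequences.

The second assertion is an identity which extends those of McShane
\cite{mcshane}, Bowditch \cite{bow96}, \cite{bow98} and Mirzakhani
\cite{mirz} for the torus. In \cite{twz} it is obtained by
Bowditch's telescoping method from a function $\Psi$ involving
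logarithms and square roots. We keep the telescoping, but rescale
$e^{\Psi}$ to a rational expression in traces and eigenvalues. No
branches have to be followed, and the error term has an exact
one-line formula.

The third assertion is that no larger open set carries a properly
discontinuous action. In \cite{twz} this is presented as a
consequence of Proposition 2.4 there, which produces an accumulation
point of an orbit. That point need not a priori lie in the open set
in question, and Minsky \cite{minsky} later described the maximality
as unclear. We give a complete argument, using Harnack's inequality
and invariant volume. Related uses of normal families and invariant
volume for this action are found in Rebelo and Roeder \cite{rr}, and
of invariant measure in Goldman, McShane, Stantchev and Tan
\cite{gmst}.

The elementary ingredients, namely Lemmas \ref{lem:escape} and
\ref{lem:fan} and the study of an infinite descending path, go back
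in substance to \cite{bow98} and \cite{twz}. They are proved here in
the form we need. We quote only the classical facts in
\S\ref{s:prelim} and Harnack's inequality.

\section{{\bf Preliminaries and definitions}}\label{s:prelim}

\subsection{Basic definitions}\label{ss:basic}
Slope identifies the set $\Cur$ of classes of essential,
non-peripheral simple closed curves on $T$ with $\Q\cup\{\infty\}$,
inside the circle $\PL=\RR\cup\{\infty\}$. We regard $\Cur$ as the
vertex set of the Farey triangulation. We write $\rho$ for a point
of $\X={\rm Hom}(\pi,\SLTwoC)/\!/\SLTwoC$. The traces of vertices
$X,Y,Z,W,\dots$ are denoted by $x,y,z,w,\dots$; they are polynomial
functions on $\X$. Let $\kappa$ be the trace of the commutator of a
pair of generators, let $\X_\kappa$ denote its level sets, and put
$\mu=\kappa+2$.

The following facts are classical, see for example \cite{goldman}.
For each Farey triangle $(X,Y,Z)$, the map $(x,y,z):\X\to\CC^3$ is
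an isomorphism, and
\begin{equation}\label{eqn:vertex}
x^2+y^2+z^2-xyz=\mu .
\end{equation}
If $(X,Y,W)$ is the other triangle on the edge $XY$, then
\begin{equation}\label{eqn:edge}
z+w=xy,\qquad\text{and hence}\qquad zw=x^2+y^2-\mu .
\end{equation}
We identify $\X$ with $\CC^3$ using the ordered triangle
$\Delta=(\infty,0,1)$. The group $\Gamma\cong\GLTwoZ$ acts
transitively on ordered triangles, with stabilizers of order two,
and the coordinates of $\gamma\rho$ are the traces of $\rho$ on
$\gamma^{-1}\Delta$. So each $\gamma\in\Gamma$ acts as a composition
of coordinate permutations and the involution
$(x,y,z)\mapsto(x,y,xy-z)$. In particular it preserves Lebesgue
measure. The action on an invariant open set $V$ is \emph{properly
discontinuous} if $\{\gamma:\gamma K\cap K\ne\emptyset\}$ is finite
for each compact $K\subset V$.

For $x\notin[-2,2]$, define $\lambda_X$ by
\[
x=\lambda_X+\lambda_X^{-1},\qquad |\lambda_X|>1 .
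\]
It is a holomorphic function of $x$, and $|x-\lambda_X|<1$. The
complex length $l(\rho(X))=2\cosh^{-1}(x/2)$ satisfies
$e^{l(\rho(X))}=\lambda_X^2$. Here $\cosh^{-1}$ has non-negative
real part, and both $\cosh^{-1}$ and $\log$ have imaginary part in
$(-\pi,\pi]$.

\subsection{Arcs of simple curves}\label{ss:arcs}
The ends of a Farey edge $XY$ cut $\PL$ into two open intervals,
which we call \emph{arcs}. Let $I$ be one of them. Of the two common
neighbors of $X$ and $Y$, one, say $Z$, lies in $I$, and the other,
$W$, does not. We write $I=(X,Y;W)$ and call $Z$ the \emph{middle
vertex} of $I$. It cuts $I$ into two \emph{halves}, $(X,Z;Y)$ and
$(Y,Z;X)$. Repeated halving produces every vertex in $I$. The
$2^{k-1}$ vertices produced at the $k$th step have \emph{depth} $k$
in $I$.

The two arcs with ends $0$ and $\infty$ have \emph{level} $0$, and
the halves of an arc of level $n$ have level $n+1$. Every arc
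containing neither $0$ nor $\infty$ has a level. Let $\Cur_n$ be the
finite set of ends of arcs of level $n$. A vertex in
$\Cur_n\setminus\Cur_{n-1}$ is the middle vertex of one arc of level
$n-1$, whose ends are its \emph{parents}.

\subsection{The Bowditch Q-conditions}\label{ss:BQ}
The \emph{Bowditch space} $\XBQ$ is the set of characters with
$\kappa\neq2$ such that
\begin{itemize}
\item[(Q1)] no $X\in\Cur$ has $x\in[-2,2]$;
\item[(Q2)] the set $\{X\in\Cur:|x|\le2\}$ is finite.
\end{itemize}

\section{{\bf Statement of results}}\label{s:results}

\begin{thm}\label{thm:main}
{\rm (Tan--Wong--Zhang \cite[Theorem 3.2]{twz-ann})}
\begin{enumerate}
\item[(a)] The Bowditch space is an open subset of $\X$.
\item[(b)] The action of $\Gamma$ on $\XBQ$ is properly
discontinuous, and $\XBQ$ contains every invariant open subset of
$\X$ on which the action is properly discontinuous.
\item[(c)] Let $\rho\in\XBQ$ and $\nu=\cosh^{-1}(-\kappa/2)$. Then
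\begin{equation}\label{eqn:identity}
\sum_{X\in\Cur}
\log\frac{e^{\nu}+e^{l(\rho(X))}}{e^{-\nu}+e^{l(\rho(X))}}
=\nu \mod 2\pi i,
\end{equation}
the series being absolutely convergent.
\end{enumerate}
\end{thm}

\begin{rmk}
The requirement $\kappa\ne2$ is part of the definition in
\cite{twz}. In \cite{twz-ann} it is instead said to follow from (Q1)
and (Q2), but it does have to be imposed. The diagonal
representation whose generators have eigenvalues $e^{\pm1}$ and
$e^{\pm\sqrt2}$ has traces $2\cosh(p+q\sqrt2)>2$, with $p,q$ coprime.
It satisfies (Q1) and (Q2), while (\ref{eqn:identity}) would read
$0=\pi i$.
\end{rmk}

Everything except maximality rests on the following estimate.

\begin{prop}\label{prop:key}
For each $\rho\in\XBQ$ there are a neighborhood $U$ of $\rho$ in
$\X$ and a finite set $S$, with $\Cur_0\subset S\subset\Cur$, such
that
\begin{enumerate}
\item[(i)] $\sum_{Z\in\Cur\setminus S}\,\sup_U|z|^{-2}<\infty$;
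\item[(ii)] at $\rho$, each $Z\in\Cur\setminus S$ has
$|z|\ge\max(|x|,|y|)$, where $X,Y$ are its parents.
\end{enumerate}
\end{prop}

We prove the proposition in \S\ref{s:growth}, parts (a) and (b) of
the theorem in \S\ref{s:action}, and part (c) in \S\ref{s:identity}.

\section{{\bf Growth of traces}}\label{s:growth}

\subsection{Escaping arcs and neighbors of a vertex}

\begin{defn}
An arc $(X,Y;W)$ is \emph{escaping} at a given character if
\[
\min(|x|,|y|)>2\qquad\text{and}\qquad |w|<\max(|x|,|y|).
\]
\end{defn}

\begin{lem}\label{lem:escape}
Let $I=(X,Y;W)$ be escaping, with middle vertex $Z$. Put
$M=\max(|x|,|y|)$ and $r=\min(|x|,|y|)-1>1$. Then $|z|>rM$, both
halves of $I$ are escaping, and the traces at depth $k$ in $I$ have
modulus at least $r^kM$.
\end{lem}

\begin{proof}
We have $|z|\ge|xy|-|w|>(r+1)M-M=rM$. So each half is escaping, with
$M$ replaced by $|z|$ and with $r$ no smaller. Now use induction on
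$k$.
\end{proof}

In particular, if $I$ is escaping with $|x|,|y|\ge m\ge3$ at all
points of a set $U\subset\X$, then
\begin{equation}\label{eqn:arcsum}
\sum_{Z\in I\cap\Cur}\sup_U|z|^{-2}
\le\sum_{k\ge1}2^{k-1}(2^km)^{-2}\le m^{-2}.
\end{equation}

Let $Y_n$, $n\in\ZZ$, be the neighbors of a vertex $X$, taken in
order. They tend to $X$ from opposite sides as $n\to\pm\infty$, and
the closures of the arcs $(Y_n,Y_{n+1};X)$ cover
$\PL\setminus\{X\}$.

\begin{lem}\label{lem:fan}
If $x=\lambda+\lambda^{-1}$ with $\lambda\neq\pm1$, then
$y_n=A\lambda^n+B\lambda^{-n}$, where
\[
A=\frac{y_1-\lambda^{-1}y_0}{\lambda-\lambda^{-1}},\qquad
B=\frac{\lambda y_0-y_1}{\lambda-\lambda^{-1}},\qquad
AB=\frac{x^2-\mu}{x^2-4}.
\]
At a point of $\XBQ$ we have $AB\ne0$, and so $x^2\ne\mu$.
\end{lem}

\begin{proof}
The formula for $y_n$ solves the recurrence $y_{n+1}+y_{n-1}=xy_n$,
and the formula for $AB$ is (\ref{eqn:vertex}) for $(X,Y_0,Y_1)$.
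Under (Q1) we have $|\lambda|\ne1$. Then $AB=0$ would give $y_n\to0$
in one direction, contrary to (Q2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Fix $\rho\in\XBQ$. Call $J\subset\PL$ \emph{good} if (i) and (ii)
hold, for some $U$ and $S$, when $Z$ is restricted to $J$. A finite
union of good sets is good. Since $\PL$ is compact, it is enough to
give each of its points a good neighborhood.

\medskip
\noindent{\it Rational points.}
Let $X\in\Cur$, and apply Lemma \ref{lem:fan} with
$\lambda=\lambda_X$. The functions $\lambda,A,B$ are continuous near
$\rho$, and $A(\rho)\ne0$. So there are a neighborhood $U$ of $\rho$
and constants $c>0$, $\sigma>1$ and $N$ such that
\[
|y_n|\ge c\sigma^n>\max(3,|x|)\qquad\text{on $U$, for all $n\ge N$.}
\]
For $n\ge N$ the arc $(Y_n,Y_{n+1};X)$ is therefore escaping on $U$.
By (\ref{eqn:arcsum}), this arc and its end $Y_n$ together contribute
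at most $2(c\sigma^n)^{-2}$ to the sum in (i). Summing over $n\ge N$
gives (i) on the interval from $Y_N$ to $X$ which they fill.

Increase $N$ so that this interval misses $0$ and $\infty$. Then
(ii) holds inside each of the arcs by Lemma \ref{lem:escape}. It
holds at $Y_{n+1}$ for large $n$, because the parents are $X$ and
$Y_n$, and $|y_{n+1}/y_n|\to|\lambda|>1$. The other side of $X$ is
treated in the same way, using $B(\rho)\ne0$. Putting $X$ into $S$,
we obtain a good neighborhood of $X$.

\medskip
\noindent{\it Irrational points.}
Let $\xi\in\PL\setminus\Cur$. Let $I_n=(X_n,Y_n;W_n)$ be the arc of
level $n$ containing $\xi$, and $Z_n$ its middle vertex. These four
vertices tend to $\xi$, so they eventually leave any finite subset of
$\Cur$. By (Q2), their traces at $\rho$ have modulus greater than $2$
for large $n$. We consider only such $n$.

Suppose that $|z_n|\ge|w_n|$ for some $n$. By (\ref{eqn:edge}),
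\[
|z_n|\ge\tfrac12|x_ny_n|>\max(|x_n|,|y_n|),
\]
so $I_{n+1}$ is escaping at $\rho$. By Lemma \ref{lem:escape}, some
later $I_k$ is escaping with $|x_k|,|y_k|>3$. These strict
inequalities persist on a neighborhood of $\rho$, so $I_k$ is good by
(\ref{eqn:arcsum}) and Lemma \ref{lem:escape}.

It remains to rule out that $|z_n|<|w_n|$ for all large $n$. Arrange
the traces $x_n,y_n,w_n$ as a vector $v_n\in\CC^3$ in such a way that
$v_{n+1}$ comes from $v_n$ by replacing the entry $w_n$ with $z_n$.
Each of the three entries is replaced infinitely often, and their
moduli decrease to limits which, in some order, are
$a_1\ge a_2\ge a_3\ge2$. Applying (\ref{eqn:edge}) at the steps which
replace the entry with limit $a_3$, we get
$2a_3\ge a_1a_2\ge a_1a_3$. So all three limits equal $2$, and
\[
\|v_{n+1}-v_n\|^2=|z_n-w_n|^2
=2|z_n|^2+2|w_n|^2-|x_ny_n|^2\longrightarrow0 .
\]
For infinitely many $n$, the steps into and out of $v_n$ replace
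different entries. Pass to a subsequence on which these are, say, the
second and third entries, and on which $v_n\to(x,y,z)$. The limit is
fixed by both replacements, that is, $2y=xz$ and $2z=xy$. As
$yz\ne0$, this gives $x^2=4$ and $y^2+z^2=xyz$. Hence $\mu=4$ by
(\ref{eqn:vertex}), contrary to $\kappa\ne2$. \qed

\section{{\bf Action of the mapping class group}}\label{s:action}

\subsection{Openness and proper discontinuity}
Let $\rho$ and $U$ be as in Proposition \ref{prop:key}. By (i),
\begin{equation}\label{eqn:finite}
\{Z\in\Cur:\inf\nolimits_U|z|\le R\}\quad\text{is finite for every }R.
\end{equation}
Taking $R=2$, we see that (Q2) holds throughout $U$, and that only
finitely many vertices can violate (Q1) anywhere on $U$. Shrink $U$
so that none of them does, and so that $\kappa\ne2$ on $U$. Then
$U\subset\XBQ$, which proves (a).

The set $\XBQ$ is invariant by its definition. Let $K\subset\XBQ$ be
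compact, and let $R$ bound the moduli of the coordinates on $K$.
Covering $K$ by finitely many sets $U$, we get (\ref{eqn:finite})
with $K$ in place of $U$. If $\gamma K\cap K\neq\emptyset$, the
vertices of $\gamma^{-1}\Delta$ lie in this finite set. This leaves
finitely many $\gamma$, and proves the first half of (b).

\subsection{Maximality}\label{ss:max}
Let $\Gamma$ act properly discontinuously on an invariant open set
$V\subset\X$. We check the three conditions defining $\XBQ$.

\medskip
\noindent{\it Step 1: {\rm (Q1)} holds on $V$.}
Suppose that $x\in[-2,2]$ somewhere on $V$. Since $x$ belongs to a
coordinate system, $V$ contains a character with
$x=\lambda+\lambda^{-1}$ for a root of unity $\lambda\neq\pm1$. There
the sequence $y_n$ of Lemma \ref{lem:fan} is periodic, so infinitely
many triangles $(X,Y_n,Y_{n+1})$ carry the same triple of traces.
This character has infinite stabilizer, which is impossible.

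\medskip
\noindent{\it Step 2: $\kappa\ne2$ on $V$.}
If $\mu=4$, $x=2\cosh a$ and $y=2\cosh b$, the solutions of
(\ref{eqn:vertex}) are $z=2\cosh(a\pm b)$. So a character with
$\kappa=2$ comes from a diagonal representation, and its traces are
the numbers $2\cosh(pa+qb)$ with $p,q$ coprime. An arbitrarily small
change makes the real parts of $a$ and $b$ rational, and then one of
these traces lies in $[-2,2]$. By Step 1, the character is not in
$V$.

\medskip
\noindent{\it Step 3: {\rm (Q2)} holds on $V$.}
Let $\rho\in V$, call a vertex $X$ \emph{small} if $|x|\le2$ at
$\rho$, and suppose that infinitely many vertices are small. Each
small $X$ has a small neighbor. Otherwise all the arcs
$(Y_n,Y_{n+1};X)$ would be escaping, and $X$ would be the only small
vertex by Lemma \ref{lem:escape}. So infinitely many triangles have
two small vertices, and (\ref{eqn:vertex}) bounds their third traces
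uniformly. Hence there are distinct
$\gamma_1,\gamma_2,\ldots\in\Gamma$ for which the sequence
$\gamma_j\rho$ is bounded in $\CC^3$.

Let $K$ be a closed ball about $\rho$ such that the concentric ball
of twice the radius lies in $V$. Harnack's inequality gives a
constant $C$ such that $\sup_Ku\le Cu(\rho)$ for every positive
harmonic function $u$ on $V$. By Step 1, each $\lambda_X$ is
holomorphic on $V$ with $|\lambda_X|>1$, so $\log|\lambda_X|$ is such
a function. Therefore
\[
\sup_K|x|\le1+(1+|x(\rho)|)^C\qquad\text{for all }X\in\Cur .
\]
Applying this to the vertices of $\gamma_j^{-1}\Delta$, we find that
all the sets $\gamma_jK$ lie in one ball $D$. No point belongs to
more than $N$ of them, where
$N=\#\{\gamma:\gamma K\cap K\ne\emptyset\}<\infty$. So
$\sum_j{\rm vol}(\gamma_jK)\le N\,{\rm vol}(D)$. This is impossible,
as every term equals ${\rm vol}(K)>0$.

\medskip
Thus $V\subset\XBQ$, which completes the proof of (b). \qed

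\section{{\bf The generalized McShane identity}}\label{s:identity}

Fix $\rho\in\XBQ$, and put $t=e^\nu$ and $s=t-1$. From
$t+t^{-1}=2-\mu$ we get $s^2=-t\mu$. For $X\in\Cur$ let
\[
\alpha_X=\lambda_X+\frac{t}{\lambda_X}=x+\frac{s}{\lambda_X},\qquad
\beta_X=\lambda_X+\frac{1}{t\lambda_X}.
\]
Then $\alpha_X\beta_X=x^2-\mu$, which is non-zero by Lemma
\ref{lem:fan}. The summand in (\ref{eqn:identity}) is $\log h_X$,
where $h_X=\alpha_X/\beta_X$.

By Proposition \ref{prop:key}, $\sum|x|^{-2}<\infty$. In particular,
as $X$ leaves finite subsets of $\Cur$, we have $|x|\to\infty$, and
the ratios of $\lambda_X$, $\alpha_X$ and $\beta_X$ to $x$ tend to
$1$. Hence
\[
h_X-1=\frac{t-t^{-1}}{\lambda_X\beta_X}=O(|x|^{-2}),
\]
and the series converges absolutely. We must show that
$\prod_{X\in\Cur}h_X=t$.

\subsection{A telescoping product}
To an arc $I=(X,Y;W)$ attach the number
\[
F(I)=\frac{xy+sw}{\alpha_X\alpha_Y}.
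\]
Let $Z$ be the middle vertex of $I$. By (\ref{eqn:edge}) and
$s^2=-(1+s)\mu$,
\begin{align*}
(xy+sz)(xy+sw)&=tx^2y^2-t\mu(x^2+y^2-\mu)=t(x^2-\mu)(y^2-\mu),\\
(xz+sy)(yz+sx)&=xyz^2+sz(zw+\mu)-(1+s)\mu xy=(z^2-\mu)(xy+sw).
\end{align*}
If $I^*=(X,Y;Z)$ is the opposite arc and $I',I''$ are the halves of
$I$, these two equations say that
\[
t=h_Xh_YF(I)F(I^*),\qquad F(I)=h_ZF(I')F(I'').
\]
Use the first at level $0$, and then the second repeatedly. For
every $n$ we obtain
\begin{equation}\label{eqn:telescope}
t=\prod_{X\in\Cur_n}h_X\prod_{I\text{ of level }n}F(I).
\end{equation}

\subsection{The error term}
An arc of level $n\ge1$ can be written as $I=(X,Y;W)$, where
$Y\in\Cur_n\setminus\Cur_{n-1}$ has parents $X$ and $W$. Each such
$Y$ occurs for two arcs. By (\ref{eqn:vertex}),
\[
(w-y/\lambda_X)(\lambda_Xy-w)=xyw-y^2-w^2=x^2-\mu=\alpha_X\beta_X .
\]
Since $xy+sw=\alpha_Xy+s(w-y/\lambda_X)$ and
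$y=\alpha_Y-s/\lambda_Y$, it follows that
\begin{equation}\label{eqn:error}
F(I)-1=\frac{s}{\alpha_Y}
\left(\frac{\beta_X}{\lambda_Xy-w}-\frac1{\lambda_Y}\right).
\end{equation}
For large $n$, Proposition \ref{prop:key}(ii) gives $|w|\le|y|$, so
$|\lambda_Xy-w|\ge(|\lambda_X|-1)|y|$. The numbers
$|\beta_X|/(|\lambda_X|-1)$ are bounded over $\Cur$, because they
tend to $1$. So (\ref{eqn:error}) gives $|F(I)-1|\le C|y|^{-2}$, with
$C$ independent of $I$ and $n$, and
\[
\sum_{I\text{ of level }n}|F(I)-1|
\le2C\sum_{Y\in\Cur_n\setminus\Cur_{n-1}}|y|^{-2}\longrightarrow0 .
\]
The second product in (\ref{eqn:telescope}) therefore tends to $1$.
This proves (c), and with it Theorem \ref{thm:main}. \qed

\section{{\bf Related results and further directions}}\label{s:further}

For $\kappa=-2$ both sides of (\ref{eqn:identity}) vanish, and the
identity of interest is that of McShane and Bowditch,
\[
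\sum_{X\in\Cur}\frac{1}{1+e^{l(\rho(X))}}=\frac12 .
\]
It follows from the uniformity in Proposition \ref{prop:key}.
Approach $\rho\in\XBQ\cap\X_{-2}$ through characters with
$\kappa\ne-2$, so that $\nu\to0$. Then
$\nu^{-1}\log h_X\to2/(1+\lambda_X^2)$ for each $X$, and outside a
finite set these terms are bounded by a constant times
$\sup_U|x|^{-2}$. So both sides of (\ref{eqn:identity}) tend to $0$,
and the congruence is eventually an equality. Divide by $\nu$ and
apply dominated convergence.

In \cite{twz}, parts (a) and (b) are stated on a fixed $\X_\kappa$
with $\kappa\neq2$. Openness and proper discontinuity pass to
$\X_\kappa$ by restriction, and \S\ref{ss:max} needs only two
changes. In Step 1, vary $x$, fix $y$, and let $z$ follow as a root
of (\ref{eqn:vertex}). This shows in particular that $V$ avoids the
origin, the only possible singular point of $\X_\kappa$. In Step 3,
take $K$ to be a ball in a holomorphic chart, and use the invariant
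measure $|dx\wedge dy/(2z-xy)|^2$. Bounded sets have finite measure
even for $\kappa=-2$, since the singularity is then locally
$\CC^2/\{\pm1\}$ and the $2$-form lifts to a holomorphic one.

Lee and Xu \cite{leexu} and Series \cite{series} showed that the
Q-conditions are equivalent to Minsky's primitive stability. This
gives another route to openness and proper discontinuity, but one
which takes the growth estimates of \cite{bow98} and \cite{twz} as
input. Schlich \cite{schlich} has extended the tree method to
isometries of Gromov-hyperbolic spaces. Those works involve a linear
lower bound for length in terms of word length, which is stronger
than the growth established here and is not needed for Theorem
\ref{thm:main}. It would be natural to try the compactness argument
of \S\ref{s:growth} on the four-holed sphere, whose simple curves are
parametrized by the same circle, and for which the tree method was
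carried out by Maloni, Palesi and Tan \cite{mpt}.

\end{document}
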